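\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cC}{\mathcal C}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\title{Hermitian varieties and small point sets in the code of points and hyperplanes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Blokhuis, Brouwer and Wilbrink proved that a unital in the code of the lines of $\PG(2,q^2)$, $q=p^h$, is a Hermitian curve. Aguglia, Bartoli, Storme and Weiner obtained the analogue for quasi-Hermitian varieties of $\PG(r,q^2)$, for $r=3$ and for $q\in\{p,p^2\}$, apart from small cases. We prove it for every $r$ and every $q$, also for singular varieties of rank at least three. For odd $q$, only the number of points is needed. These facts follow from a classification: for $q\geq7$, a point set in the code with fewer than about $(q+p)q^{2r-2}$ points is a Hermitian variety or a sum of at most $q+1$ hyperplanes. The main step shows that every codeword of small weight is supported on a hypersurface of small degree.
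\end{abstract}
{\bf Keywords}: Hermitian variety; quasi-Hermitian variety; codes of projective spaces; Hankel determinant.

{\bf MSC: 51E20, 94B05}

\section{Introduction}

Let $q=p^h$, $p$ prime, and $r\geq2$. A \emph{Hermitian variety} of $\PG(r,q^2)$ is the zero set of a non-zero form $\sum a_{ij}X_iX_j^q$ with $a_{ji}=a_{ij}^q$. If the matrix $(a_{ij})$ has rank $\rho$, then the variety has
\begin{equation}\label{size}
N_\rho=\frac{q^{2r+1}+(-1)^\rho(q-1)q^{2r+1-\rho}-1}{q^2-1}
\end{equation}
points; see \cite{BC}. For $\rho=r+1$ we get the non-singular variety $\cH(r,q^2)$.

A \emph{quasi-Hermitian variety} is a point set sharing with $\cH(r,q^2)$ its size and its intersection numbers with hyperplanes. It is \emph{classical} if it is a Hermitian variety. For $r=2$ these sets are the unitals. Non-classical examples in higher dimensions can be found in \cite{A,ACK}.

Let $\cC(r,Q)$ be the $\F_p$-span of the characteristic vectors of the hyperplanes of $\PG(r,Q)$, where $Q$ is a power of $p$. We say that a point set $S$ is \emph{in the code} if its characteristic vector $v^S$ is. Key \cite{Key} showed that Hermitian varieties are in $\cC(r,q^2)$, and by Blokhuis, Brouwer and Wilbrink \cite{BBW} no non-classical unital is. Aguglia, Bartoli, Storme and Weiner \cite{ABSW} extended this to quasi-Hermitian varieties in three cases (we quote the arXiv version): $r=3$ and $q>4$; $r\geq4$ and $q=p>3$; $r\geq 4$ and $q=p^2$, $p>3$. We know of no later extension of this list.

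We remove all conditions on $r$ and $q$, and for odd $q$ also the condition on hyperplanes.

\begin{theorem}\label{main}
Let $r\geq2$ and let $q$ be any prime power. A quasi-Hermitian variety of $\PG(r,q^2)$ is classical if and only if it is in $\cC(r,q^2)$. If $q$ is odd, then every set of $|\cH(r,q^2)|$ points in $\cC(r,q^2)$ is a non-singular Hermitian variety.
\end{theorem}

The singular version is Theorem \ref{singular}. Both are consequences of a classification of the small point sets in the code. Put
\[
\theta_k=\frac{Q^{k+1}-1}{Q-1},\qquad \theta=\theta_{r-2},\qquad
\varphi(s)=s\theta_{r-1}-s(s-1)\theta=s+s(Q+1-s)\theta .
\]
The size of a set in the code is always $0$ or $1\pmod p$; see Lemma \ref{basic}.

\begin{theorem}\label{class}
Let $r\geq2$, $Q=q^2$, and let $S$ be a point set in $\cC(r,q^2)$ with $|S|\equiv\varepsilon\pmod p$, $\varepsilon\in\{0,1\}$.
\begin{itemize}
\item[\rm(a)] Let $q\geq4$ and $m=\min\{q+p+\varepsilon,\lfloor (q^2+2)/3\rfloor\}$. If $|S|<\varphi(m)$, then $S$ is a Hermitian variety, or $v^S$ is the sum of at most $q+\varepsilon$ distinct hyperplanes.
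\item[\rm(b)] If $q=3$, $\varepsilon=1$ and $|S|<30\theta+4$, then $S$ is a Hermitian variety.
\item[\rm(c)] If $q=2$, $\varepsilon=1$ and $S$ is not the whole space, then $S$ is a Hermitian variety.
\end{itemize}
\end{theorem}

For $q\geq7$ we have $m=q+p+\varepsilon$. For $\varepsilon=1$ the bound is then asymptotically sharp, and it is sharp if $r=2$ and $q$ is even (Remark \ref{sharp}). Earlier classifications stop below the size of $\cH(r,q^2)$. Sz\H{o}nyi and Weiner \cite{SzW} treat the sets of fewer than $q^3+1$ points in $\cC(2,q^2)$, $q>4$. Adriaensen and Denaux \cite{AD} treat arbitrary codewords of $\cC(r,q^2)$, $q\geq7$, up to weight $(q-2)\theta_{r-1}$ if $h>1$ and $\frac12(q-7)\theta_{r-1}$ if $h=1$. In these ranges only linear combinations of few hyperplanes occur.

Our main tool holds for all codewords, and $Q$ need not be a square.

\begin{theorem}\label{hyper}
Let $r\geq2$, $Q\geq16$ and $2\leq m\leq (Q+2)/3$. Let $c\in\cC(r,Q)$ be a non-zero codeword of weight $w<\varphi(m)$, and let $D$ be the least degree of a non-zero form over $\F_Q$ vanishing on the support of $c$. Then $D<m$ and $w\geq\varphi(D)$.
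\end{theorem}

Several ideas in the proofs have earlier sources. Lemma \ref{hankel} generalizes a planar inequality of Sz\H{o}nyi and Weiner \cite{SzW}, who use resultants. Recovering a hypersurface from power sums along lines is the idea of the converse of Abel's theorem \cite{Wood}, and Lemma \ref{recurrence} is a truncated form of the classical lemmas of Kronecker and Fatou on rational power series. For $r=2$, Theorem \ref{hyper} is closely related to the Cayley--Bacharach type theorem of Ellia and Peskine \cite{EP}. Finally, Proposition \ref{plane} parallels the bound $q+1$ on the degree of non-linear Frobenius nonclassical curves over $\F_{q^2}$ \cite{HV,BH}; see \cite{ADL} for hypersurfaces. None of these results is assumed below.

\section{Preliminaries}

Unless stated otherwise, points, subspaces and forms are defined over $\F_Q$. We write $V(G)$ for the set of points at which the form $G$ vanishes. Note that $\theta_{-1}=0$ and $\theta_{k}=Q\theta_{k-1}+1$. We use four known results.

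\begin{result}[\cite{Key}]\label{key}
Every non-singular Hermitian variety of $\PG(r,q^2)$ is in $\cC(r,q^2)$.
\end{result}

\begin{result}[\cite{BBW}]\label{bbw}
A set of $q^3+1$ points in $\cC(2,q^2)$ meeting every line in $1$ or $q+1$ points is a non-singular Hermitian curve.
\end{result}

\begin{result}[\cite{DGM}]\label{rm}
Let $r\geq2$ and $0\leq b\leq Q-2$. A polynomial of degree at most $Q-1+b$ in $r$ variables, which is not the zero function on $\F_Q^r$, is non-zero in at least $(Q-b)Q^{r-2}$ points of $\F_Q^r$.
\end{result}

\begin{result}[\cite{DKSS}]\label{sz}
The multiplicities of a non-zero polynomial of degree $\delta$ in $k+1$ variables, at the points of $\F_Q^{k+1}$, add up to at most $\delta Q^k$.
\end{result}

A non-zero form $G$ of degree $\delta$ has multiplicity $\delta$ at the origin, and the same multiplicity at proportional non-zero vectors. So Result \ref{sz} gives
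\begin{equation}\label{mult}
|V(G)|\leq\sum_{y\in\PG(k,Q)}\operatorname{mult}_yG\leq\delta\theta_{k-1}.
\end{equation}
In particular, a form of degree at most $Q$ vanishing at every point is zero.

The following facts are standard; compare \cite[Section 3]{ABSW}.

\begin{lemma}\label{basic}
Let $v^S=\sum_H\lambda_Hv^H\in\cC(r,Q)$ and $\varepsilon=\sum_H\lambda_H$. Then $\varepsilon\in\{0,1\}$, and $|S|\equiv|S\cap\ell|\equiv\varepsilon\pmod p$ for every line $\ell$. For every plane $\pi$, the set $S\cap\pi$ is in the code of the lines of $\pi$.
\end{lemma}

\begin{proof}
Every non-empty subspace has $1\pmod p$ points. Taking the dot product of $v^S$ with the all-one vector, with $v^\ell$ and with itself gives $|S|\equiv|S\cap\ell|\equiv\varepsilon$ and $|S|\equiv\varepsilon^2$. The restriction of $v^H$ to $\pi$ is a line or the all-one vector, and the latter is the sum of the lines of a pencil.
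\end{proof}

\section{Proof of Theorem \ref{hyper}}

\subsection{Power sums along lines}

Let $c=\sum_H\lambda_Hv^H\in\cC(r,Q)$ have support $S$, and let $P\notin S$. Choose coordinates $(X,Y)=(X,Y_1,\dots,Y_r)$ with $P=(1,0,\dots,0)$. The lines through $P$ are
\[
\ell_y=\{P\}\cup\{(x,y):x\in\F_Q\},\qquad y\in\F_Q^r\setminus\{0\},
\]
and they correspond to the points of $\PG(r-1,Q)$. A hyperplane missing $P$ has an equation $X=a(Y)$, and one containing $P$ has an equation $u(Y)=0$. Denote their coefficients in $c$ by $\lambda_a$ and $\lambda_u$. For $j\geq0$ define a form of degree $j$, possibly zero, by
\begin{equation}\label{sigma}
\sigma_j(Y)=\begin{cases}
\sum_a\lambda_aa(Y)^j+\sum_u\lambda_uu(Y)^j&\text{if $j>0$ and $Q-1$ divides $j$},\\
\sum_a\lambda_aa(Y)^j&\text{otherwise}.
\end{cases}
\end{equation}
Here and below $0^0=1$. Let $K=\F_Q(Y)$, and let $\Lambda:K[X]\to K$ be the $K$-linear map with $\Lambda(X^j)=\sigma_j$. It takes a form in $X,Y$ to a form in $Y$ of the same degree, or to zero.

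\begin{lemma}\label{sums}
For $G\in\F_Q[X,Y]$ and $y\neq0$ we have $\Lambda(G)(y)=\sum_{x\in\F_Q}c(x,y)G(x,y)$.
\end{lemma}

\begin{proof}
It suffices to take $G=X^j$. The hyperplane $X=a(Y)$ contributes $\lambda_aa(y)^j$ to the right-hand side. The hyperplane $u(Y)=0$ contributes $\lambda_u(1-u(y)^{Q-1})\sum_xx^j$. This is $\lambda_u(u(y)^j-1)$ if $j$ is a positive multiple of $Q-1$, and zero otherwise. Since $\sum_u\lambda_u=c(P)=0$, the claim follows.
\end{proof}

For a form $G$ of degree $g$ and $s\geq1$, put
\[
\Delta_s^G=\det\bigl(\Lambda(GX^{i+j})\bigr)_{0\leq i,j<s}.
\]
This is zero or a form of degree $s(s-1+g)$. We write $\Delta_s$ when $G=1$, and set $\Delta_0=1$.

\begin{lemma}\label{hankel}
If some line through $P$ contains exactly $s$ points of $S\setminus V(G)$, then $\Delta_s^G\neq0$. If $\Delta_s^G\neq0$, then
\[
|S\setminus V(G)|\geq s\theta_{r-1}-s(s-1+g)\theta.
\]
\end{lemma}

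\begin{proof}
Let $(x_1,y),\dots,(x_k,y)$ be the points of $S\setminus V(G)$ on $\ell_y$. By Lemma \ref{sums}, the matrix of $\Delta_s^G$ evaluated at $y$ is $W^TEW$. Here $W=(x_i^j)$ is a $k\times s$ Vandermonde matrix, and $E$ is diagonal with the non-zero entries $c(x_i,y)G(x_i,y)$. If $k=s$, this product is invertible.

In general its rank is at most $k$. So, if $k<s$, constant row operations produce $s-k$ rows vanishing at $y$. Hence $k\geq s-\operatorname{mult}_y\Delta_s^G$ in all cases. Now sum over $y\in\PG(r-1,Q)$ and apply \eqref{mult}.
\end{proof}

\subsection{Construction of the hypersurface}

In the rest of this section we assume the hypotheses of Theorem \ref{hyper}. Put $n=Q+2-m$, so that $n\geq2m$. For $m\leq s\leq n-1$ we have $\varphi(s)\geq\varphi(m)>w$. So Lemma \ref{hankel} shows that, for every $P\notin S$,
\begin{equation}\label{vanish}
\Delta_s=0\qquad\text{for } m\leq s\leq n-1.
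\end{equation}
It also shows that every line is either \emph{short}, with at most $m-1$ points of $S$, or \emph{long}, with at least $n$ points of $S$.

\begin{lemma}\label{recurrence}
Let $P\notin S$, and let $d$ be the largest integer less than $m$ with $\Delta_d\neq0$. There is a form $B_P$ of total degree at most $2d$, which has degree $d$ and is primitive as a polynomial in $X$ over $\F_Q[Y]$, such that
\begin{equation}\label{rec}
\Lambda(X^jB_P)=0\qquad\text{for }0\leq j\leq n-2.
\end{equation}
The form $B_P$ vanishes at all points of $S$ lying on short lines through $P$.
\end{lemma}

\begin{proof}
As $\Delta_d\neq0$, there is a unique monic $F\in K[X]$ of degree $d$ with $\Lambda(X^jF)=0$ for $j<d$. We claim that $\Lambda(X^jF)=0$ for all $j\leq n-2$. Otherwise take the least $j$ with $\gamma=\Lambda(X^jF)\neq0$, so $d\leq j\leq n-2$. Consider the bilinear form $(f,g)\mapsto\Lambda(fg)$ on the polynomials of degree at most $j$, in the basis
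\[
1,X,\dots,X^{d-1},\ F,XF,\dots,X^{j-d}F.
\]
Its Gram matrix is block diagonal. The first block has determinant $\Delta_d$. The entry $\Lambda(X^{i+i'}F^2)$ of the second block is $0$ for $i+i'<j-d$ and $\gamma$ for $i+i'=j-d$. The change from the monomial basis is unitriangular, so $\Delta_{j+1}=\pm\Delta_d\gamma^{j-d+1}\neq0$. This contradicts \eqref{vanish} or the choice of $d$.

Choose $\beta\in\F_Q[Y]$ such that $B_P=\beta F$ is primitive in $\F_Q[Y][X]$. Then \eqref{rec} holds. By Cramer's rule, $\Delta_dF$ is obtained from the determinant $\Delta_{d+1}$ by replacing the last row by $(1,X,\dots,X^d)$, so it is a form. By Gauss's lemma $B_P$ divides it. Hence $B_P$ is a form, of degree $d+\deg\beta$.

Next we bound $\deg\beta$. If $d=0$, then $\beta$ is constant. Otherwise let $M=n-d$ and let $t$ be a new indeterminate. For $i,j<d$, reducing $(t-X)^MX^j$ modulo $F$ does not change $\Lambda(X^i(t-X)^MX^j)$, because $X^i$ times the quotient has degree at most $M+d-2=n-2$ in $X$. Multiplication by $t-X$ on $K(t)[X]/(F)$ has determinant $F(t)$. Therefore
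\[
\det\bigl(\Lambda((t-X)^MX^{i+j})\bigr)_{0\leq i,j<d}=\Delta_dF(t)^M=\frac{\Delta_d\,B_P(t,Y)^M}{\beta^M}.
\]
The left-hand side is in $\F_Q[Y][t]$ and $B_P^M$ is primitive, so $\beta^M$ divides $\Delta_d$. Thus $M\deg\beta\leq d(d-1)$. As $M>d$, we get $\deg\beta\leq d$.

Finally, let $\ell_y$ be short. By \eqref{rec} and Lemma \ref{sums}, $\sum_xc(x,y)B_P(x,y)x^j=0$ for $0\leq j\leq n-2$. Each sum has at most $m-1\leq n-1$ non-zero terms. By Vandermonde's determinant, $c(x,y)B_P(x,y)=0$ for all $x$.
\end{proof}

\begin{lemma}\label{goodpoint}
There is a point $P\notin S$ such that fewer than $mQ^{r-2}$ points of $S$ lie on long lines through $P$.
\end{lemma}

\begin{proof}
Put $k_\ell=|S\cap\ell|$, and let $\mu=(Q+1)w/\theta_r$ be the average of $k_\ell$ over all lines. Since
\[
mn\theta_r-Q(Q+1)\varphi(m)=m\bigl(Q\theta(m-1)-(Q+1)(m-2)\bigr)>0,
\]
we have $\mu<mn/Q\leq 3n/8$; here we use $Q\geq16$. In particular $w<\theta_r$. The identities $\sum_\ell k_\ell=w\theta_{r-1}$ and $\sum_\ell k_\ell(k_\ell-1)=w(w-1)$ give
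\[
\sum_\ell(k_\ell-\mu)^2=\frac{Q\theta\,w(\theta_r-w)}{\theta_r}\leq\theta\mu(\theta_r-w).
\]
If $\ell$ is long, then $Q+1-k_\ell\leq m-1$ and $k_\ell-\mu\geq5k_\ell/8$, so
\[
k_\ell(Q+1-k_\ell)\leq\frac{64(m-1)}{25n}(k_\ell-\mu)^2.
\]
Summed over the long lines, the left-hand side counts the pairs $(P,T)$ with $P\notin S$, $T\in S$ and $PT$ long. Hence one of the $\theta_r-w$ points $P\notin S$ is in at most
\[
\frac{64(m-1)}{25n}\,\theta\mu<(m-1)\theta<(m-1)\frac{Q^{r-1}}{Q-1}\leq mQ^{r-2}
\]
such pairs.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyper}]
Take $P$ as in Lemma \ref{goodpoint}. By Lemma \ref{recurrence}, $|S\setminus V(B_P)|<mQ^{r-2}$. Suppose that this set is not empty, and take an affine chart containing one of its points. If $H=V(L)$, then $v^H=1-L^{Q-1}$. So on this chart $cB_P$ is a non-zero function, given by a polynomial of degree at most $Q-1+(2m-2)$. By Result \ref{rm} it is non-zero in at least $(Q-2m+2)Q^{r-2}\geq mQ^{r-2}$ points, a contradiction. Hence $S\subseteq V(B_P)$, and $D\leq2m-2$.

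Now let $B$ be a non-zero form of degree $D$ vanishing on $S$. Choose a new point $P$ with $B(P)\neq0$, and let $d$ and $B_P$ belong to this point. Every line through $P$ has at most $D<n$ points of $S$, so it is short. Thus $B_P$ vanishes on $S$.

Write $B=fB_P+R$ in $K[X]$ with $\deg_XR<d$, and let $0\leq j<d$. The form $\Lambda(X^jB)$ has degree $j+D\leq3m-4\leq Q$ and vanishes at every point by Lemma \ref{sums}, so it is zero. Also $\Lambda(X^jfB_P)=0$ by \eqref{rec}, since $\deg_X(X^jf)\leq D-1\leq n-2$. Hence $\Lambda(X^jR)=0$ for all $j<d$, and $\Delta_d\neq0$ forces $R=0$.

By Gauss's lemma $B_P$ divides $B$ in $\F_Q[X,Y]$. By the minimality of $D$ the two forms are proportional. Comparing degrees in $X$ gives $D=d<m$. As $\Delta_D\neq0$, Lemma \ref{hankel} gives $w\geq\varphi(D)$.
\end{proof}

\section{Proof of Theorem \ref{class}}

From now on $Q=q^2$ and $c=v^S$. We may assume that $S$ is not empty. Given $P\notin S$ and coordinates as above, put $S_y=\{x\in\F_Q:(x,y)\in S\}$. Then $\sigma_j(y)=\sum_{x\in S_y}x^j$ and $\sigma_0=\varepsilon$.

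If $\varepsilon=1$, then replacing the coordinate $X$ by $X-\sigma_1(Y)$ makes $\sigma_1=0$. We call such coordinates \emph{centred}. For $q\geq3$, \eqref{sigma} gives $\sigma_{q+1}=\sum_a\lambda_aa(Y)^{q+1}$ with $\lambda_a\in\F_p$. Therefore
\begin{equation}\label{herm}
X^{q+1}-\sigma_{q+1}(Y)\quad\text{is a Hermitian form.}
\end{equation}

\subsection{Case $q\geq4$}

Let $B$ be a non-zero form of least degree $D$ vanishing on $S$. By Theorem \ref{hyper}, $D<q+p+\varepsilon$ and $|S|\geq\varphi(D)$. Choose $P$ with $B(P)\neq0$, and scale $B$ so that it is monic in $X$.

\begin{lemma}\label{residue}
For $y\neq0$ and $x\in\F_Q$, the multiplicity of $x$ as a root of $B(X,y)$ is congruent to $v^S(x,y)$ modulo $p$. Moreover, $D\equiv\varepsilon\pmod p$ and $D\leq q+\varepsilon$.
\end{lemma}

\begin{proof}
Write $(B(X,Y)-B(Z,Y))/(X-Z)=\sum_jA_j(X,Y)Z^j$, and put $A=\sum_jA_j\sigma_j$. This is zero or a form of degree $D-1$. Since $B$ vanishes on $S$,
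\[
A(X,y)=\sum_{z\in S_y}\frac{B(X,y)}{X-z}.
\]
Substituting $X=x\in S_y$ gives $A(x,y)=B_X(x,y)$, where $B_X=\partial B/\partial X$. So $A-B_X$ vanishes on $S$, and $A=B_X$ by the minimality of $D$. Thus
\[
\frac{B_X(X,y)}{B(X,y)}=\sum_{z\in S_y}\frac1{X-z}.
\]
Comparing residues proves the first statement. The coefficients of $X^{D-1}$ in $B_X$ and $A$ give $D\equiv|S_y|\equiv\varepsilon\pmod p$. As $D<q+p+\varepsilon$, it follows that $D\leq q+\varepsilon$.
\end{proof}

Suppose that $B$ is a product of linear forms. By the minimality of $D$ they define distinct hyperplanes $H_1,\dots,H_D$. None of them contains $P$, and Lemma \ref{residue} gives $v^S=v^{H_1}+\dots+v^{H_D}$, as required. So we assume from now on that $B$ has an irreducible factor $G$ of degree at least $2$.

\begin{lemma}\label{transversal}
Some line $\ell$ through $P$ contains exactly $D$ points of $S$.
\end{lemma}

\begin{proof}
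Each line through $P$ contains at most $D$ points of $S$, and their number is congruent to $D$ modulo $p$. If the lemma fails, then $|S|\leq(D-p)\theta_{r-1}$. This is less than $\varphi(D)$, since $D(D-1)\theta\leq q(q+1)\theta<p\theta_{r-1}$.
\end{proof}

The restriction of $B$ to $\ell$ has $D$ simple roots, all in $S$. One of them, say $T$, is a root of $G$. Call a plane through $\ell$ \emph{good} if it contains no line through $T$ on which $B$ vanishes.

\begin{lemma}\label{count}
There are at least $\theta-D\theta_{r-3}>0$ good planes.
\end{lemma}

\begin{proof}
The hypersurface $B=0$ is smooth at $T$. Its tangent hyperplane $\Pi$ at $T$ does not contain $\ell$, and it contains every line through $T$ on which $B$ vanishes. The restriction of $B$ to $\Pi$ is non-zero. Otherwise $B$ would have a linear factor vanishing at $T$ besides the factor $G$, and $T$ would not be a simple root.

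Choose coordinates $Z_0,\dots,Z_{r-1}$ on $\Pi$ with $T=(1,0,\dots,0)$. Some power of $Z_0$ has as its coefficient in $B|_\Pi$ a non-zero form of degree at most $D$ in $Z_1,\dots,Z_{r-1}$. By \eqref{mult}, $B$ vanishes on at most $D\theta_{r-3}$ lines through $T$. Each of them lies in exactly one of the $\theta$ planes through $\ell$.
\end{proof}

\begin{proposition}\label{plane}
We have $D=q+1$ and $\varepsilon=1$, and every good plane $\pi$ meets $S$ in a non-singular Hermitian curve.
\end{proposition}

\begin{proof}
Write $B|_\pi=LC$, where $L$ is a product of linear forms and $C$ has no linear factor. Put $e=\deg C$. Since $\pi$ is good, $L(T)\neq0$. So $C(T)=0$ and $e\geq2$.

The line $\ell$ contains exactly $e$ points of $S\setminus V(L)$. By Lemma \ref{basic} we may apply Lemma \ref{hankel} inside $\pi$, with the form $L$ and $s=e$. This gives
\[
|S\cap V(C)|\geq e(Q+1)-e(D-1).
\]
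On the other hand, a line of $\pi$ through $T$ contains at most $e-1$ further points of $V(C)$, and the tangent line at $T$ at most $e-2$. Hence
\[
|V(C)|\leq1+Q(e-1)+(e-2)=(e-1)(Q+1).
\]
Therefore $e(D-1)\geq q^2+1$. As $e\leq D\leq q+\varepsilon$, this forces $e=D=q+1$ and $\varepsilon=1$.

Thus $N=|S\cap\pi|\geq q^3+1$, and every line of $\pi$ meets $S$ in at least $1$ and at most $q+1$ points. We finish with the standard equations, as in \cite{ABSW}. If $t_i$ lines of $\pi$ meet $S$ in $i$ points, then $\sum t_i=Q^2+Q+1$, $\sum it_i=N(Q+1)$ and $\sum i(i-1)t_i=N(N-1)$. Hence
\[
0\leq\sum_i(i-1)(q+1-i)t_i=-(N-q^3-1)(N-q^2-q-1).
\]
So $N=q^3+1$, and only $i=1$ and $i=q+1$ occur. Now apply Result \ref{bbw}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{class}(a)]
Take centred coordinates; $B$ is still monic in $X$. A good plane $\pi$ corresponds to a $2$-dimensional subspace $U$ of $\F_Q^r$. Since $P\notin S$, the curve $S\cap\pi$ has an equation
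\[
(X-a(y))^{q+1}=\eta(y),\qquad y\in U,
\]
where $a$ is linear and $\eta$ is a non-degenerate Hermitian form on $U$. If $\eta(y)=0$, then $S_y=\{a(y)\}$. Otherwise $S_y$ consists of the $q+1$ roots of this equation. In both cases $\sigma_1(y)=a(y)$, so $a=0$.

If $\eta(y)\neq0$, it follows that $\sigma_{q+1}(y)=(q+1)\eta(y)=\eta(y)$. It also follows that
\begin{equation}\label{agree}
B(X,y)=X^{q+1}-\sigma_{q+1}(y),
\end{equation}
since both sides are monic of degree $q+1$ and have the same $q+1$ roots.

The form $\eta$ is non-zero at $Q-q$ points of the projective line defined by $U$. The lines arising from different good planes share only the point corresponding to $\ell$. By Lemma \ref{count}, the number of points $y\in\PG(r-1,Q)$ satisfying \eqref{agree} is therefore at least
\[
(Q-q-1)\bigl(\theta-(q+1)\theta_{r-3}\bigr)>\frac{(Q-q-1)^2}{Q}\,\theta>(q+1)\theta,
\]
where the last step uses $q\geq4$. The coefficients of the powers of $X$ in $B-X^{q+1}+\sigma_{q+1}$ are forms in $Y$ of degree at most $q+1$, and they vanish at all these points. By \eqref{mult} they are zero. Hence $B=X^{q+1}-\sigma_{q+1}(Y)$.

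Every root of $B(X,y)$ now has multiplicity $1$ or $q+1$. So $S=V(B)$ by Lemma \ref{residue}, and $S$ is a Hermitian variety by \eqref{herm}.
\end{proof}

\subsection{Case $q=3$}

\begin{proof}[Proof of Theorem \ref{class}(b)]
Since $30\theta+4<\theta_r$, there is a point $P\notin S$. Take centred coordinates. Each $S_y$ has $1$, $4$ or $7$ elements. If it has one element, then $S_y=\{0\}$ and $\sigma_2(y)=0$. If $\sigma_2\neq0$, then by \eqref{mult} this happens for at most $2\theta$ lines through $P$, and
\[
|S|\geq4\theta_{r-1}-6\theta=30\theta+4,
\]
a contradiction. So $\sigma_1=\sigma_2=0$.

If $|S_y|=7$, the two missing elements $a\neq b$ of $\F_9$ satisfy $a+b=a^2+b^2=0$, which is impossible. If $|S_y|=4$, Newton's identities give
\[
\prod_{x\in S_y}(X-x)=X^4+\alpha X+\beta.
\]
This polynomial divides $X^9-X$, and modulo it $X^9\equiv X(\alpha X+\beta)^2$. Hence $X(\alpha X+\beta)^2=X$, so $\alpha=0$ and $\sigma_4(y)=-4\beta=-\beta$.

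In all cases $S_y=\{x:x^4=\sigma_4(y)\}$. By \eqref{herm}, $S$ is a Hermitian variety.
\end{proof}

\subsection{Case $q=2$}

\begin{proof}[Proof of Theorem \ref{class}(c)]
Let $L_H$ be a linear form defining $H$. As $v^H=1-L_H^3$ and $\sum\lambda_H=1$, we have $1-v^S=\sum_H\lambda_HL_H^3$. The right-hand side is a Hermitian form with zero set $S$. It is non-zero because $S$ is not the whole space.
\end{proof}

\begin{remark}\label{sharp}
Let $q\geq7$. The union of $q+p+1$ hyperplanes of a pencil is in the code and has $(q+p+1)Q^{r-1}+\theta$ points. This is $(1+O(1/q))\varphi(q+p+1)$. If $r=2$ and $q$ is even, the sum of $q+3$ lines, no three concurrent, has exactly $\varphi(q+3)$ points. Both sets have $\varepsilon=1$ and more than $(q+1)\theta_{r-1}$ points. So they are neither Hermitian varieties nor sums of at most $q+1$ hyperplanes.
\end{remark}

\section{Non-singular and singular quasi-Hermitian varieties}

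We treat all ranks $\rho\geq3$ at once.

\begin{theorem}\label{singular}
Let $3\leq\rho\leq r+1$, and let $S$ be a set of $N_\rho$ points of $\PG(r,q^2)$. If $q\geq4$ is even, assume also that no hyperplane contains more than $(q^2-q)\theta$ points of $S$. Then $S$ is a Hermitian variety of rank $\rho$ if and only if it is in $\cC(r,q^2)$.
\end{theorem}

\begin{proof}
A Hermitian variety of rank $\rho$ is a cone, possibly with empty vertex, over $\cH(\rho-1,q^2)$. By Result \ref{key} and Lemma \ref{basic}, the base is a linear combination of hyperplanes of $\PG(\rho-1,q^2)$ with coefficient sum $1$. Joining these hyperplanes to the vertex shows that the cone is in the code.

Conversely, let $S$ be in the code. From \eqref{size} we get $N_\rho\equiv1\pmod p$ and
\begin{equation}\label{range}
q^{2r-1}<N_\rho\leq(q^3+1)\theta.
\end{equation}
For $q\geq4$, the number $m$ of Theorem \ref{class} is at least $q+2$, and
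\[
\varphi(m)\geq\varphi(q+2)>(q^3+q^2-3q-2)\theta>(q^3+1)\theta.
\]
For $q=3$ we have $N_\rho\leq28\theta$, and for $q=2$ we have $N_\rho<\theta_r$. So Theorem \ref{class} applies for every $q$. The numbers $N_1,\dots,N_{r+1}$ are distinct, so if $S$ is a Hermitian variety, its rank is $\rho$. It remains to exclude that $q\geq4$ and $v^S=v^{H_1}+\dots+v^{H_k}$ with $k\leq q+1$ distinct hyperplanes. By Lemma \ref{basic}, $k\equiv1\pmod p$.

If $q$ is even, then $H_1$ contains at least $\theta_{r-1}-q\theta=(q^2-q)\theta+1$ points of $S$, against the hypothesis.

Let $q$ be odd. If $k<q+1$, then $k\leq q-2$ and $|S|\leq(q-2)\theta_{r-1}<q^{2r-1}$, against \eqref{range}. So $k=q+1$. Suppose that a point lies on exactly $i$ of the hyperplanes. Then $i\equiv0$ or $1\pmod p$, so $i\neq2$. Hence the point contributes at least $i-\binom i2$ to $|S|$. Summing over all points,
\[
|S|\geq(q+1)\theta_{r-1}-\binom{q+1}2\theta>\Bigl(q^3+\frac{q^2-q}2\Bigr)\theta,
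\]
which again contradicts \eqref{range}.
\end{proof}

\begin{corollary}\label{quasi}
Let $q$ be any prime power. Suppose that $S$ has the size and the hyperplane intersection numbers of a Hermitian variety of rank $\rho\geq3$ in $\PG(r,q^2)$. Then $S$ is a Hermitian variety of rank $\rho$ if and only if it is in $\cC(r,q^2)$.
\end{corollary}

\begin{proof}
A Hermitian form of rank at least $3$ has a non-zero restriction to every hyperplane. By \eqref{mult}, the intersection numbers are therefore at most $(q+1)\theta$. For $q\geq4$ this is less than $(q^2-q)\theta$, so Theorem \ref{singular} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $\rho=r+1$ in Corollary \ref{quasi} and in Theorem \ref{singular}.
\end{proof}

\begin{remark}
The condition $\rho\geq3$ cannot be relaxed to $\rho\geq2$ when $q\geq3$. Any $q+1$ hyperplanes of a pencil form a set in the code with the parameters of a Hermitian variety of rank $2$, but they need not form a Baer subline of the pencil.

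For even $q\geq4$, the extra hypothesis in Theorem \ref{singular} is needed for $\rho=3$. The sum of $q+1$ lines of $\PG(2,q^2)$, no three concurrent, has $q^3+1$ points and is not a unital. Cones over it give examples for every $r$. We do not know whether the hypothesis can be dropped for $\rho\geq4$. This example also shows that the treatment of plane sections with $q^3+1$ points in the arXiv version of \cite{ABSW} needs $p$ to be odd. Theorem \ref{main} confirms the result stated there for $r=3$ in characteristic $2$ as well.
\end{remark}

\end{document}
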